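\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Monodromy along the discriminant]{Monodromy of the $SL_2$ Hitchin fibration\\ along the strata of the discriminant}
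\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral and the mod 2 monodromy of the $SL(2,\C)$ Hitchin fibration over strata of quadratic differentials with multiple zeros. On a general curve of genus $g\geq4$ the result covers every stratum along which the abelian part of the fibre varies. On an arbitrary curve of genus $g\ge3$ it covers the strata with at least $2g+1$ distinct zeros, and this bound is sharp. We give an application to $SL(2,\mathbb R)$-Higgs bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq3$ with canonical bundle $K$, and let $\mathcal M$ be its moduli space of semistable $SL(2,\C)$-Higgs bundles. The determinant of the Higgs field defines the Hitchin fibration \cite{Hi}
\[h:\mathcal M\longrightarrow\A=H^0(\Sigma,K^2).\]
Over the differentials with simple zeros its fibres are abelian varieties. Building on work of Copeland \cite{Co} and Walker \cite{Wa}, Schaposnik \cite{Sc} identified the mod 2 monodromy of this family with an explicit group of block matrices. The integral monodromy was later described by Baraglia and Schaposnik \cite{BS}, and in every rank by Baraglia \cite{Ba}. These results concern the smooth fibres. Our purpose is to remove the hypothesis that the zeros are simple.

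For a partition $k=(k_1,\dots,k_n)$ of $4g-4$, let $\A_k\subset\A$ be the stratum of differentials with distinct zeros $x_1,\dots,x_n$ of orders $k_1,\dots,k_n$. Let $r$ be the number of odd $k_i$, and $\Sk$ the group of permutations of the zeros preserving their orders. Suppose that $r>0$. Then $q\in\A_k$ has an integral spectral curve $\rho:S\to\Sigma$, and $h^{-1}(q)$ compactifies the commutative group $\Prym(S,\Sigma)$ \cite{BNR,GO,Ho}. We write $P[2]$ for the 2-torsion of this group. Its first homology is a sublattice $\Lambda$ of $H=H^1(S,\Z)$.

In Section \ref{s:fib} we describe the natural structures on $H$. These are the intersection form, a quadratic refinement $\theta:H\to\Z_2$, a class $\pm e_j$ for each zero $x_j$ of even order, and a quotient $W\cong\Z_2^{n-2}$ of $\Lambda$ on which $\Sk$ acts. Sections \ref{s:mon}--\ref{s:act} show that they are the only constraints on the monodromy.

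\begin{theorem}\label{main}
Let $r>0$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ is general, $n\geq g+1$, and either $g\geq4$ or $r\geq6$;
\item[(b)] $\Sigma$ is arbitrary and $n\geq2g+1$.
\end{enumerate}
Then for every $q\in\A_k$ the image $G$ of $\pi_1(\A_k,q)$ in $\Aut(H)$ consists of all automorphisms which
\begin{enumerate}
\item[(i)] preserve the intersection form and fix $\rho^*H^1(\Sigma,\Z)$ pointwise;
\item[(ii)] for some $\pi\in\Sk$, send each $e_j$ to $\pm e_{\pi(j)}$ and act on $W$ by $\pi$;
\item[(iii)] preserve $\theta$.
\end{enumerate}
The group $G$ acts faithfully on $\Lambda$. Its image on $P[2]\cong\Z_2^{2g}\oplus W$ is the group of matrices
\begin{equation}\label{matrix}
\left(\begin{array}{c|c}I_{2g}&A\\\hline0&\pi\end{array}\right),
\end{equation}
where $\pi\in\Sk$ and $A:W\to\Z_2^{2g}$ is any linear map vanishing on the $e_j$.
\end{theorem}

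For $k=(1,\dots,1)$ the last assertion is the main theorem of \cite{Sc}. Both bounds on $n$ are optimal, and for $g\geq4$ case (a) contains every stratum on which the abelian part of the fibre is not locally constant (Section \ref{s:range}). We do not treat the strata with $r\le4$ in genus three.

The proof shows that the zeros of $q$ can describe every braid allowed by Abel's theorem. For simple zeros this approach goes back to Dolgachev and Libgober \cite{DL}; see also \cite{Co,Sh}. Walker \cite{Wa} and Salter \cite{Sa} use it for strata with many simple zeros. When the curve is allowed to move, the monodromy of strata of abelian differentials was found by Calderon and Salter \cite{CS}, and the homological monodromy of quadratic strata is Zariski dense \cite{BDGGS} and in some cases known to be arithmetic \cite{GR}. Here the curve is fixed, and when $n=g+1$ the differential has just one parameter besides scaling. The main difficulty is that $K^2$ is not a general line bundle: the squares of abelian differentials make the Abel--Jacobi map degenerate.

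In Section \ref{s:orb} we count the orbits of $G$ on $P[2]$, with the following consequence. Let $n_m$ be the number of zeros of order $m$. Let $t_k$ be the number of sequences $(i_m)$ with $0\le i_m\le n_m$ and $\sum mi_m$ even, taken up to $(i_m)\mapsto(n_m-i_m)$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, over each component of $\A_k$ the locus in $\mathcal M$ of $SL(2,\mathbb R)$-Higgs bundles with nowhere vanishing Higgs field has
\[t_k+(2^{2g}-1)\prod_{m\ \mathrm{even}}(n_m+1)\]
connected components.
\end{corollary}

\section{The fibres over a stratum}\label{s:fib}

Fix $q\in\A_k$ with $r>0$, and call a zero odd or even according to its order. The spectral curve $S$ has equation $\eta^2+q=0$ and involution $\tau:\eta\mapsto-\eta$. Its normalisation $\tilde S$ is a double cover of $\Sigma$ branched at the odd zeros. Let $S^\circ$ be $\tilde S$ with the points over the even zeros removed, and let $e_j$ be a small loop around one of the two punctures over an even zero $x_j$. Homology is taken with integer coefficients. Poincar\'e duality identifies $H^1(\Sigma,\Z)$ with $H_1(\Sigma)$, and gives
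\[H=H_1(\Jac S)\cong H_1(S^\circ)/\la e_j+\tau e_j\ra.\]
The radical of the intersection form is spanned by the $e_j$, with quotient $\bar H=H_1(\tilde S)$. The maps $\rho_*:H\to H_1(\Sigma)$ and $\rho^*$ are adjoint, and $\rho^*\rho_*=1+\tau$. As $\rho_*$ is onto, the kernel $\Prym(S,\Sigma)$ of the norm map is connected, with first homology $\Lambda=\ker\rho_*$. In particular $P[2]=\Lambda/2\Lambda$.

As in \cite{Ba}, choose a disc $\mathbb D\subset\Sigma$ containing the zeros, outside which the cover is trivial. This can be arranged by sliding handles across an odd zero. An arc $\alpha$ joining two odd zeros has as preimage a closed curve, with class $\pm c_\alpha\in\Lambda$. Let $c_1,\dots,c_{r-1}$ come from a chain of arcs in $\mathbb D$ through the odd zeros. Cutting along $\partial\mathbb D$ gives an orthogonal sum
\[H=\Lambda_1\oplus H_1(\Sigma)\oplus H_1(\Sigma),\]
where $\Lambda_1$ has a basis formed by $c_1,\dots,c_{r-2}$ and the $e_j$. The involution $\tau$ is $-1$ on $\Lambda_1$ and exchanges the other summands. For $v\in H_1(\Sigma)$ put $v^-=(v,-v)$, and let $\Lambda_2$ be the group of these classes. Then
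\begin{equation}\label{split}
\Lambda=\Lambda_1\oplus\Lambda_2,\qquad(1-\tau)H=2\Lambda_1\oplus\Lambda_2.
\end{equation}

\begin{definition}
We set $W=\Lambda/(1-\tau)H=\Lambda_1/2\Lambda_1$.
\end{definition}

Since $c_\alpha$ is obtained by applying $1-\tau$ to a lift of $\alpha$, its class in $W$ depends only on the ends of $\alpha$, and does so additively. The boundary of one sheet over $\mathbb D$ gives the relation $c_1+c_3+\dots+c_{r-1}+\sum e_j=0$ in $W$. Hence $c_\alpha\mapsto\partial\alpha$ and $e_j\mapsto\{j\}$ define an isomorphism, independent of $\mathbb D$,
\[W\cong\Big\{I\subset\{1,\dots,n\}:\ \sum_{i\in I}k_i\text{ is even}\Big\}\Big/(I\sim I^c).\]
This defines the action of $\Sk$ on $W$.

The abelian differential $\eta$ has only zeros of even order on $S^\circ$. By \cite{Jo1} there is thus a quadratic refinement $\theta$ of the mod 2 intersection form of $S^\circ$ whose value on a simple closed curve is one plus its winding number with respect to $\eta$. As $\theta(e_j)=\theta(\tau e_j)$, it descends to $H$. For simple zeros this form appears in \cite{BS}.

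\section{The monodromy action}\label{s:mon}

Let $B_k$ be the group of braids on $\Sigma$ based at $x_1,\dots,x_n$ whose permutation lies in $\Sk$, and let $PB$ be the pure braid group. Adding up the strands with weights $k_i$ gives a homomorphism
\[\AJ:B_k\to H_1(\Sigma),\]
with image $dH_1(\Sigma)$, where $d=\gcd(k_i)$. We denote its kernel by $B_k^0$, and put $PB^0=PB\cap B_k^0$. We also view a braid as a homeomorphism of $\Sigma$ which permutes the zeros and is isotopic to the identity.

\begin{proposition}\label{lift}
A braid $\beta\in B_k$ lifts to $S$ if and only if $\AJ(\beta)\in2H_1(\Sigma)$. A lift satisfies conditions (i) and (ii) of Theorem \ref{main}, and it satisfies (iii) if and only if $\AJ(\beta)\in4H_1(\Sigma)$.
\end{proposition}

\begin{proof}
Count in half-turns the winding number of an immersed closed curve $y$ with respect to the horizontal line field of $q$. It changes by $\pm k_i$ when $y$ crosses $x_i$, hence by $\pm\la\AJ(\beta),y\ra$ when $y$ is replaced by $\beta(y)$. Its parity is the monodromy of the double cover along $y$, which gives the first claim. For a lift $\tilde\beta$ we also get
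\[\theta(\tilde\beta x)-\theta(x)=\la\tfrac12\AJ(\beta),\rho_*x\ra\pmod2,\]
which gives the last. Conditions (i) and (ii) follow from the definitions.
\end{proof}

The zeros along a loop in $\A_k$ describe a braid, which lies in $B_k^0$ by Abel's theorem, and the monodromy is a lift of this braid. The loop $e^{it}q$ has monodromy $\tau$, so both lifts occur. The next four sections prove the following.

\begin{theorem}\label{braid}
Under the hypotheses of Theorem \ref{main}, the map $\pi_1(\A_k,q)\to B_k^0$ is onto.
\end{theorem}

\section{Braids and the Abel--Jacobi map}\label{s:aj}

Assume $n\geq g+1$. Consider
\[\varphi:\Sigma^n\to J=\Pic^{(4g-4)/d}(\Sigma),\qquad x\mapsto\mathcal O\Big(\sum\tfrac{k_i}{d}x_i\Big),\]
and let $F=\varphi^{-1}(L)$ be the fibre through the zeros of $q$. For a set of configurations, a superscript $\circ$ means that the diagonals $\Delta_{ij}=\{x_i=x_j\}$ are removed. Deformations of paths always fix the ends and avoid the diagonals.

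A point $x$ is critical for $\varphi$ exactly when a non-zero abelian differential vanishes at every $x_i$. So the critical set has dimension at most $g-1$. At any other point, the restriction of $\varphi$ to the intersection of the diagonals through that point is a submersion too.

\begin{definition}
A path in $(\Sigma^n)^\circ$ is \emph{balanced} if its image under $\varphi$ is a contractible loop.
\end{definition}

Elements of $B_k^0$ are represented by balanced paths with ends on $F^\circ$, and we want to deform these into $F^\circ$.

\begin{proposition}\label{near}
Suppose that $F^\circ$ contains no critical point. Let $\Xi\subset F\setminus F^\circ$ be a closed algebraic set of dimension at most $n-g-2$, and $U$ a neighbourhood of $F\setminus\Xi$ in $\Sigma^n$. Then every balanced path with ends on $F^\circ$ can be deformed into $U^\circ$.
\end{proposition}

\begin{proof}
The critical set has codimension at least two. So the finite part of the Stein factorisation of $\varphi$ is unramified in codimension one, hence \'etale, hence trivial because $\varphi$ is onto on $\pi_1$. Thus a general fibre $F'$ is smooth and connected. Every prime divisor of $J$ is dominated by a prime divisor of $\Sigma^n$. The latter is not contained in the critical set, and it is not a diagonal, since diagonals map onto $J$. So outside codimension two each fibre of $(\Sigma^n)^\circ\to J$ has a non-critical point. For a morphism of smooth varieties with this property and connected general fibre, the fundamental groups of general fibre, source and target form an exact sequence \cite[Lemma 1.5]{No}. Therefore $\pi_1(F'^\circ)$ maps onto $PB^0$.

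Take general points $L_\nu\to L$, with fibres $F_\nu$, and a very general linear section $\mathbb L$ of $\Sigma^n$ of codimension $n-g-1$. It misses $\Xi$ and meets each component of $F^\circ$ transversally. By the Lefschetz theorem, $F_\nu^\circ\cap\mathbb L$ is connected and its fundamental group maps onto $PB^0$. For large $\nu$ it lies in $U$, by compactness. Extend the given path at both ends, first along $F^\circ$ to $\mathbb L$, and then along lifts to $\mathbb L\cap U^\circ$ of one short path from $L$ to $L_\nu$. The extended path is balanced, so it can be deformed into $F_\nu^\circ\cap\mathbb L$.
\end{proof}

To pass from $U^\circ$ to $F^\circ$ we use a local criterion. Let $X$ be a complex manifold, $X^\circ$ the complement of a hypersurface, and $C$ a subset of $X^\circ$.

\begin{definition}
An open set $U\subset X$ is \emph{good} for $C$ if every path in $U^\circ$ with ends on $C$ can be deformed, within $X^\circ$, into $C$. A point is \emph{good} if it lies in the closure of $C$ and has a good neighbourhood.
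\end{definition}

\begin{lemma}\label{glue}
The set of good points has a good neighbourhood.
\end{lemma}

\begin{proof}
Fix a Riemannian metric. For each good point $p$ choose a ball $\mathbb B_p$ about $p$ such that the ball of three times the radius is good, and let $U=\bigcup\mathbb B_p$. Cut a path in $U^\circ$ with ends on $C$ into pieces $\gamma_i\subset\mathbb B_{p_i}$. Join the initial point of $\gamma_i$ to $C$ by a path $\delta_i$ in the connected set $\mathbb B_{p_i}^\circ$, using constant paths at the two ends. Each $\delta_i^{-1}\gamma_i\delta_{i+1}$ lies in two intersecting balls, hence in a good ball, and so deforms into $C$.
\end{proof}

\begin{proposition}\label{easy}
Theorem \ref{braid} holds if the critical points on $F$ lie outside $F^\circ$ and form a set of dimension at most $n-g-2$. In particular it holds in case (b).
\end{proposition}

\begin{proof}
Near a non-critical point of $F$, the differences of coinciding $x_i$ and the components of $\varphi$ are part of a coordinate system. So the point is good for $F^\circ$. Apply Lemma \ref{glue}, and Proposition \ref{near} with $\Xi$ the set of critical points on $F$. If $n\ge2g+1$, then $n$ distinct points are never critical, and $g-1\le n-g-2$.
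\end{proof}

\section{Moving the curve}\label{s:move}

Let $M$ be the moduli space of curves of genus $g$ with a level 3 structure, $\X\to M$ the $n$th fibre power of the universal curve, and $\F\subset\X$ the locus where $\sum k_ix_i\in|K^2|$. A point of $\F$ is a \emph{square} if this divisor is twice a canonical divisor. Its \emph{clusters} are the maximal sets $I$ of indices for which the $x_i$ coincide. For a cluster $I$ put
\[V_I=\Big\{u\in\C^I:\sum k_iu_i=0\Big\},\qquad R_I(u)=\operatorname{Res}_\infty\prod_{i\in I}(z-u_i)^{k_i/2}dz.\]
The homogeneous polynomial $R_I$ is defined when the weight $\sum_Ik_i$ is even. It vanishes identically when all these $k_i$ are even. The following local model is essentially due to Hubbard and Masur \cite{HM}.

\begin{proposition}\label{model}
Let $p\in\F$ have $m$ clusters, and put $V=\prod V_I$. Near $p$ the space $\F$ is isomorphic to a neighbourhood of the origin in $O\times Y$, where $O$ is a ball and
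\begin{itemize}
\item $Y=V$ and $\dim O=2g-3+m$, if $p$ is not a square;
\item $Y=\{\sum\pm R_I=0\}\subset V$ and $\dim O=2g-2+m$, if $p$ is a square.
\end{itemize}
Here $u_i$ is the position of $x_i$ in a local coordinate at its cluster.
\end{proposition}

\begin{proof}
By \cite[Chapter III]{HM}, a deformation of the germ $z^\kappa dz^2$ can be written as $(z^\kappa+Q(z))dz^2$ with $\deg Q\le\kappa-2$, in a coordinate depending holomorphically on the parameters. Let $q$ be a differential with divisor $p$. Near $q$ we obtain a map $f$ from the bundle of quadratic differentials over $M$ to the product, over the clusters, of the spaces of such $Q$.

The tangent space of the source is the first hypercohomology of the Lie derivative $K^{-1}\to K^2$, $\chi\mapsto L_\chi q$, and $df$ is its natural map to the sections of the cokernel sheaf. So $\operatorname{coker}df$ embeds in $H^2$ of the kernel sheaf. That sheaf is the local system spanned by $q^{-1/2}$, extended by zero over the zeros. Its $H^2$ has dimension one if $q$ is a square and vanishes otherwise. In the second case $f$ is a submersion. In the first, Stokes' theorem confines the image of $f$ to the smooth hypersurface where the residues of $\pm(z^\kappa+Q)^{1/2}dz$ add up to zero, and $f$ is a submersion onto it. Now restrict $f$ to a slice for scaling, and pull back along the maps $u\mapsto\prod(z-u_i)^{k_i}$.
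\end{proof}

For a small ball $\mathbb B\subset\X$ about $p$ we have $\mathbb B^\circ\simeq V^\circ$, compatibly with this model. Note also that $Y$ is a cone for a weighted scaling of $V$.

\begin{definition}
Let $M^*\subset M$ be a dense Zariski open set, invariant under change of level structure, over which $\F^\circ$ is a topological fibre bundle and each locus in $\F$ with given clusters is submersive. A curve is \emph{general} if it lies in $M^*$.
\end{definition}

On a general curve Proposition \ref{model} holds inside $\Sigma^n$, with $\dim O$ lowered by $3g-3$. Thus the loci of points with $m$ clusters, when non-empty, have dimensions
\begin{equation}\label{dim}
m-g\quad\text{for non-squares},\qquad m-g+1\quad\text{for squares}.
\end{equation}
A non-square on a general curve is not critical for $\varphi$. Indeed, if $D_0$ is its reduced divisor, the kernel of $df$ on $H^0(K^2)$ is $H^0(\mathcal O(D_0))$. This has dimension $m-g+1$, so $D_0$ is non-special.

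The clusters of a square have even weight, so there are at most $n-r/2$ of them. By \eqref{dim} and Proposition \ref{easy}, Theorem \ref{braid} holds in case (a) when $r\geq6$.

\section{Two or four odd zeros}\label{s:few}

In this section and the next, $g\geq4$, $n\geq g+1$ and $r\in\{2,4\}$, and the odd zeros are numbered first. Now the squares form a divisor in $F$ if $r=4$, and whole components of $F$ if $r=2$. We first bypass them by letting the curve move.

Any $n-1$ of the $k_i$ are coprime. Indeed their gcd is odd, and at most 3 because $n-1\geq g$. If it were 3, their sum would be at least $12+6(g-4)\geq4g-4$. In particular $d=1$, and $F$ is the fibre of $\F$ over $\Sigma$.

\begin{proposition}\label{moving}
For some general $\Sigma$, every balanced path with ends on $F^\circ$ can be deformed, within $\X^\circ$, into $\F^\circ$.
\end{proposition}

We need three lemmas.

\begin{lemma}\label{residue}
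Let $I$ consist of two odd indices and $l$ even ones, and let $Y_I=\{R_I=0\}$. If $l=0$, then $R_I$ is a non-zero monomial. If $l\ge1$, then $Y_I^\circ$ is non-empty and $dR_I\ne0$ along it. If $l\geq2$, then $Y_I^\circ$ is connected and $\pi_1(Y_I^\circ)\to\pi_1(V_I^\circ)$ is onto.
\end{lemma}

\begin{proof}
Splitting off a factor $\C^*$, place the odd points at $0,1$ and the others at $y_1,\dots,y_l$. Then $R_I$ is a non-zero multiple of
\[R(y)=\int_0^1w\,dz,\qquad w=z^a(1-z)^b\prod(z-y_j)^{m_j},\]
with $a,b>0$ and $m_j$ positive integers. Suppose that $R=dR=0$ at a point where $0,1,y_1,\dots,y_l$ are distinct. Then $w$ and all $w/(z-y_j)$ have integral zero. The derivative of $z^s(z-1)w$, for $s\geq1$, also has integral zero. It equals $w$ times the sum of a polynomial of degree exactly $s$ and a linear combination of the $1/(z-y_j)$. By induction all moments of $w$ vanish, which is absurd.

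View $R$ as a section of the very ample bundle $\mathcal O(m_1,\dots,m_l)$ on $(\mathbb P^1)^l$, stratified by the coincidences among $0,1,\infty,y_1,\dots,y_l$. Its restriction to each stratum is an integral of the same kind. So $\{R=0\}$ is transverse to all strata, and is therefore isotopic to a general hyperplane section by an isotopy preserving the strata. The Lefschetz theorem completes the proof.
\end{proof}

\begin{lemma}\label{good}
The following points of $\F$ are good for $\F^\circ\subset\X^\circ$:
\begin{enumerate}
\item the non-squares;
\item if $r=2$, the squares at which $x_1=x_2=x_j$ for some $j\ge3$;
\item if $r=4$, the squares with $n-2$ clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{model}, a point is good if $Y^\circ$ is non-empty and connected and $\pi_1(Y^\circ)\to\pi_1(V^\circ)$ is onto. This gives (1).

Let $\mathcal S$ be a connected component of a locus of squares with given clusters, of the kind in (2) or (3). By Lemma \ref{residue} it lies in the closure of $\F^\circ$, so goodness is an open condition on $\mathcal S$. It is also closed. To see this, let $p'\in\mathcal S$ be good and close to $p\in\mathcal S$. The ends of a path near $p$ can be moved in $O\times Y^\circ$ into a small ball about $p'$, and the path can follow them, since both balls minus the diagonals are equivalent to $V^\circ$. It therefore suffices to find one good point in the closure of $\mathcal S$.

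The closure of any component of a stratum of abelian differentials contains a differential with a single zero \cite{KZ}. So $\overline{\mathcal S}$ contains a point $p_0$ with a single cluster. If $r=2$, then $p_0$ is good by Lemma \ref{residue}, as $n-2\ge2$.

If $r=4$, say that $\mathcal S$ has $x_1=x_2$ and $x_3=x_4$. In the model at $p_0$, its closure is $O\times\{u_1=u_2,\ u_3=u_4\}$. Hence $\overline{\mathcal S}$ contains a square whose non-trivial clusters are $\{1,2\}$ and $I=\{3,4,5\}$. At that point
\[Y^\circ=\{(t,u)\in\C^*\times V_I^\circ:\ t^s=R_I(u)\},\qquad s=1+(k_1+k_2)/2.\]
By Lemma \ref{residue}, $R_I$ has a simple zero along a line in $V_I^\circ$. So this cyclic cover is connected. Moreover, by adding meridians of that line, any class in $\pi_1(V_I^\circ)$ can be lifted to a loop on which $t$ has any prescribed winding number. Thus the point is good.
\end{proof}

For $r=2$, let $Z\subset\F$ be the set of squares and $D\subset Z$ the subset in (2). By Proposition \ref{model} and the case $l=0$ of Lemma \ref{residue}, the set $Z\setminus D$ is open in $\F$. A subscript denotes restriction to a subset of $M$.

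\begin{lemma}\label{ample}
There is a complete curve $B\subset M$ meeting $M^*$ such that $D_B$ is a hyperplane section of $Z_B$ in some projective embedding.
\end{lemma}

\begin{proof}
Let $\mathbb E$ be the Hodge bundle and $\lambda=\det\mathbb E$. The normalised Satake compactification of $M$ is polarised by $\lambda$ and has boundary of codimension two. So a general complete intersection curve $B$ of large degree lies in $M$, and $\pi_1(B)\to\pi_1(M)$ is onto. A quotient bundle of $\mathbb E|_B$ has non-negative degree, and degree zero only if its dual is flat for the Gauss--Manin connection \cite{Gr}. As the monodromy is irreducible, all non-zero quotients have positive degree.

The last Harder--Narasimhan quotient $\mathcal Q$ of $\mathbb E$ is equivariant under change of level structure. The Picard group of the moduli stack of curves is generated by $\lambda$ \cite{AC}, so $\det\mathcal Q=\lambda^c$ for an integer $c$, and $c\geq1$ by the above. Thus the slope of $\mathcal Q$ is at least that of $\mathbb E$, which means that $\mathbb E$ is semistable. By the restriction theorem \cite{Fl}, so is $\mathbb E|_B$. Hence $\mathbb E\otimes\mathbb E^*$ is nef on $B$.

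Let $\mathcal C\to B$ be the family of curves, $\mathcal K$ its relative canonical bundle, and $\mathbb P\to B$ the bundle of lines in $\mathbb E$. On $\mathbb P\times_B\mathcal C$ the bundle $\mathcal O(1)\otimes\mathcal K$ is a quotient of the pullback of $\mathbb E^*\otimes\mathbb E$. So it is nef, and it is relatively ample over $\mathcal C$. Since $\mathcal K$ is ample on $\mathcal C$ \cite{Ar}, the bundle $\mathcal O(1)\otimes\mathcal K^{a+1}$ is ample for $a=(k_1+k_2)/2\geq1$. Pull it back by the finite map on $Z_B$ which sends the square of $\omega$ to $([\omega],x_1)$. The Taylor coefficient of order $a$ of $\omega$ at $x_1$ is a section of the pullback, and vanishes exactly on $D_B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moving}]
Let $U\subset\X$ be a good neighbourhood of the good points. It suffices to deform the path into $U^\circ$. If $r=4$, this follows from Lemma \ref{good}, from \eqref{dim}, and from Proposition \ref{near} with $\Xi$ the set of squares having at most $n-3$ clusters.

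Let $r=2$ and $\Sigma\in B\cap M^*$. By Proposition \ref{near} we may take the path as close to $F$ as we wish. We must move it away from $Z_\Sigma\setminus U$.

Let $Z^*$ be the set of smooth points of $Z_B$ with $n-1$ clusters. By Proposition \ref{model}, its components have dimension at least $n-g+1\geq2$. For a smooth connected quasi-projective variety of dimension at least two, the intersection with a small tubular neighbourhood of \emph{any} hyperplane is connected and carries the whole fundamental group \cite[Part II, \S1]{GM}. So by Lemma \ref{ample}, $D_B$ has an open neighbourhood $\Omega\subset U$ in $Z_B$ such that paths in $Z^*$ with ends in $\Omega$ are homotopic in $Z^*$ to paths in $\Omega$. Moving $x_2$ slightly off $x_1$ gives a bundle of punctured discs $Z^+\to Z^*$ inside $\X^\circ$. We take it so thin that its part $Z^+_\Omega$ over $\Omega$ lies in $U$. By homotopy lifting, paths in $Z^+$ with ends on $Z^+_\Omega$ deform into $U^\circ$.

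Near a point of $Z_\Sigma\setminus D$, the local model shows that $Z^+_\Sigma$ is connected and that its fundamental group maps onto $\pi_1(V^\circ)$. So these points are good for $Z_\Sigma^+\subset(\Sigma^n)^\circ$. Let $U'\subset\Sigma^n$ be a neighbourhood of $Z_\Sigma\setminus D$ which is good for $Z_\Sigma^+$.

Choose an open neighbourhood $\Omega'$ of $D_\Sigma$ in $Z_\Sigma$ with closure in $\Omega$. Then $F$ is the union of the compact sets
\[(F\setminus Z)\cup\overline{\Omega'}\subset U\qquad\text{and}\qquad Z_\Sigma\setminus\Omega'\subset U',\]
whose intersection lies in $\Omega\setminus D$. Our path therefore breaks into pieces in $U^\circ$ and pieces in $U'^\circ$ whose ends are close to this intersection. Join those ends to $Z^+_\Omega$ by short paths in $U^\circ\cap U'^\circ$. The pieces of the second kind then deform into $Z^+$, and from there into $U^\circ$.
\end{proof}

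\section{Returning to a fixed curve}\label{s:fixed}

Pull $\X$ and $\F$ back to Teichm\"uller space, so that the fundamental group of $\X^\circ$ becomes $PB$. Let $\E$ be the part of $\F^\circ$ over the general curves. It is a fibre bundle with fibre $F^\circ$ over a connected base. In any component of the manifold $\F^\circ$ which it meets, its complement is a proper analytic subset. So Proposition \ref{moving} shows that $\E$ is connected and that $\pi_1(\E)$ has image $PB^0$.

Let $N\subset PB^0$ be the image of $\pi_1(F^\circ,x)$, for any general curve and base point $x$. By the homotopy sequence of $\E$, it is normal in $PB^0$ and contains the conjugacy class of every loop in every fibre of $\E$. The mapping class group $\Mod_g$ acts on $\E$, preserving the fibration. For $\mu\in\Mod_g$, a path in $\E$ from $x$ to $\mu(x)$ defines a lift of $\mu$ to the pure mapping class group $\Mod_{g,n}$, and this lift normalises $N$. Thus:
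\begin{equation}\label{normal}
\text{the normaliser of $N$ in $\Mod_{g,n}$ contains $PB^0$ and maps onto $\Mod_g$.}
\end{equation}
We now produce enough elements of $N$ by degenerating the curve.

\begin{lemma}\label{tail}
Let $i\ne j$, let $\Sigma_0$ be an elliptic curve, and put
\[Q^\circ=\{(x_i,x_j)\in\Sigma_0^2:\ k_ix_i+k_jx_j=0,\ \text{and $0,x_i,x_j$ are distinct}\}.\]
For every loop in $Q^\circ$ there is a loop in a fibre of $\E$ along which $x_i,x_j$ describe the same braid inside a one-holed torus, while the other points stay in disjoint discs outside it. If $k_i=k_j$, the same holds for paths exchanging $x_i$ and $x_j$.
\end{lemma}

\begin{proof}
Divide the other $n-2$ points into $g-1$ non-empty groups, of total weights $\kappa_1\le\dots\le\kappa_{g-1}$. At most four of these equal 1. We construct a chain of smooth curves of total genus $g$ which ends in $\Sigma_0$, attached at $0$. Each other component $\Sigma'$, of genus $g'$, will carry $g'$ of the groups, at points $y_s$ away from the nodes which form a non-special divisor. We require
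\begin{equation}\label{twist}
\sum_{y_s\in\Sigma'}\kappa_sy_s+\sum_{\text{nodes }p\in\Sigma'}w(p)\,p\sim2K_{\Sigma'},
\end{equation}
where $w(p)$ is the total weight beyond $p$ minus four times the genus beyond $p$. On $\Sigma_0$ the analogous condition is $k_ix_i+k_jx_j=0$.

We build the chain from the far end. On an elliptic component with incoming node $p$ and outgoing node $p'$, condition \eqref{twist} reads $\kappa y+wp\sim(\kappa+w)p'$, where $w$ is the sum of $\kappa_s-4$ over the groups already placed. Take $p-p'$ of infinite order. There is a solution $y\neq p,p'$ whenever $\kappa\geq2$ or $w\notin\{0,-1\}$. The first three groups are placed as follows, where $\sigma=\kappa_1+\kappa_2+\kappa_3$.
\begin{itemize}
\item If $\kappa_1\geq2$ or $\sigma\geq10$, use elliptic curves in the order $\kappa_3,\kappa_1,\kappa_2$. Each weight 1 is then met with $w\geq1$.
\item If $\kappa_1=1$ and $\sigma\leq8$, take a general plane quartic cutting $\sum\kappa_sy_s+(8-\sigma)p'$ on a smooth conic, the four points being distinct. When $\sigma=8$, let $p'$ be any further point of the quartic.
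\item If $\kappa_1=1$ and $\sigma=9$, take non-collinear points on a smooth cubic with $\sum\kappa_sy_s\in|\mathcal O(3)|$, and a general line $\ell$. Take a general quartic cutting on the cubic this divisor plus the three points on $\ell$, and let $p'$ be its fourth point on $\ell$.
\end{itemize}
The quartics are smooth by Bertini's theorem, since the base points lie on a smooth conic or cubic. They satisfy \eqref{twist}, and $y_1+y_2+y_3$ is non-special as its points are not collinear. The remaining groups go on elliptic curves in increasing order. A fourth weight 1 is met with $w=-9$.

Smooth the chain to general curves, in a family with smooth total space. After a twist by components of the chain, $\mathcal O(\sum k_lx_l)\otimes K^{-2}$ has degree zero on each component. It then defines a holomorphic map from configurations of smooth points to the relative Jacobian, which is a family of abelian varieties. By \eqref{twist} our configurations map to zero, and by non-speciality the map is a submersion on the central fibre there, even with the groups kept together. So we may separate the points within each group, and then deform our compact loop or path into the zero locus on a nearby fibre.
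\end{proof}

\begin{proof}[End of the proof of Theorem \ref{braid}]
Put $\Pi=\pi_1(\Sigma)$. The kernel of $PB\to\Pi^n$ is generated by the meridians of the diagonals.

\emph{Step 1: $N$ contains all meridians.} Fix $i\neq j$, and let $\delta$ be the gcd of $k_i+k_j$ and the other $k_l$. Then $\delta\le3$, as $n-1\ge g$. The $PB^0$-conjugacy classes of meridians of $\Delta_{ij}$ correspond to the $\delta^{2g}$ components of its preimage in the cover of $\Sigma^n$ induced by the universal cover of $J$. These components meet a lift of $F$ in the sets
\[F_{L'}=\Big\{x\in\Delta_{ij}:\ \tfrac1\delta\sum k_lx_l\in|L'|\Big\},\qquad (L')^{\delta}=K^2,\]
each non-empty and of dimension at least $n-1-g$.

If $\delta=1$ there is one class. Lemma \ref{tail} supplies it, by a loop around $x_i=x_j=\xi$, where $\xi\neq0$ and $(k_i+k_j)\xi=0$.

If $\delta=3$, four of the $n-1$ weights on $\Delta_{ij}$ are odd, for otherwise their sum would be at least $6g-6$. So squares in $\Delta_{ij}$ have at most $n-3$ clusters. If $\delta=2$, then $r=2$ and $\{i,j\}=\{1,2\}$, and $F_{L'}$ contains no square unless $L'=K$. With that one exception, \eqref{dim} shows that a general point of $F_{L'}$ is a non-square with $n-1$ clusters. There $F$ is transverse to $\Delta_{ij}$, so $F^\circ$ contains a meridian.

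There remains $F_K=Z_\Sigma$. By Lemma \ref{ample} and \eqref{dim}, for $\Sigma\in B\cap M^*$ it has a point whose only non-trivial cluster is some $\{1,2,j\}$. There $Y^\circ$ is a non-empty union of punctured lines, by Lemma \ref{residue}. A loop in one of them is the full twist of three points, which is a product of meridians of $\Delta_{12}$, $\Delta_{1j}$ and $\Delta_{2j}$. The last two lie in $N$, hence so does the first.

\emph{Step 2: the image $\bar N\subset\Pi^n$ contains $[\Pi,\Pi]^n$.} As any $n-1$ weights are coprime, $PB^0$ maps onto each factor $\Pi$. By \eqref{normal}, the normaliser of $N$ therefore induces every orientation-preserving automorphism of each factor. The images of the boundary of a one-holed torus under these automorphisms generate $[\Pi,\Pi]$. Indeed $\Pi$ is generated by simple loops which pairwise cross once, namely the lines joining opposite sides of a regular $4g$-gon.

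Choose $j$ with $k_j$ even, and let $\xi\in\Sigma_0$ have order two. For $i\neq j$, the loop in $Q^\circ$ around $(0,\xi)$ gives such a boundary in the $i$th factor and is trivial in the others. So $\bar N$ contains $[\Pi,\Pi]$ in each factor $i\ne j$. The loop around $(0,0)$ gives such a boundary in factors $i$ and $j$, so the same follows for $j$.

\emph{Step 3: $N=PB^0$.} Consider the image of $N$ in $H_1(\Sigma)\otimes\Z^n$, and let $\epsilon_i$ be the standard basis of $\Z^n$. By Lemma \ref{tail} this image contains $v\otimes(k_j\epsilon_i-k_i\epsilon_j)$ for some primitive $v$, and hence for all $v$ by \eqref{normal}. As $d=1$, these elements generate the image of $PB^0$. Steps 1 and 2 now give $N=PB^0$.

\emph{Step 4: permutations.} If $k_i=k_j$, apply Lemma \ref{tail} to a path from $(z,-z)$ to $(-z,z)$. It shows that the transposition $(i\,j)$ preserves some component of some fibre of $\E$. Since $\E$ is connected, it preserves every component of every fibre. So the image of $\pi_1(\A_k,q)$ contains $PB^0$ and maps onto $\Sk$, and therefore equals $B_k^0$.
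\end{proof}

\section{The action on $H$ and on $P[2]$}\label{s:act}

In this section $k$ is any partition with $r>0$. Write $T_c(x)=x+\la x,c\ra c$. We use the lifts of three kinds of braid.
\begin{enumerate}
\item[(T1)] The half twist along an arc $\alpha$ between odd zeros lifts to the Dehn twist $T_{c_\alpha}$, as in \cite{BS}. Band sums with handle curves outside $\mathbb D$ give arcs with the same ends as $c_i$ and class $c_i\pm v^-$, for $v$ in a basis of $H_1(\Sigma)$.
\item[(T2)] Let $b$ be a simple closed curve outside $\mathbb D$, of class $v$, with lifts $b_1,b_2$. Pushing an odd zero $x_i$ twice along a simple loop parallel to $b$ gives a pure braid with $\AJ=2k_iv$. Up to inversion it lifts to $T_{b_1}^2T_{b_2}^2T_{b_1+b_2}^{-1}=T_{v^-}$.
\item[(T3)] Pushing an even zero $x_j$ along the projection of a loop of class $u\in\bar H$ gives a pure braid with $\AJ=k_j\rho_*u$. It lifts to $x\mapsto x\pm\la x,(1-\tau)u\ra e_j$. Pushing $x_j$ around one odd zero has a lift which is trivial on $\bar H$, reverses $e_j$ and fixes the other $e_l$.
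\end{enumerate}

Let $\bL=\bL_1\oplus\Lambda_2$ be the image of $\Lambda$ in $\bar H$. The lattice $\bL_1$ is unimodular, and $\Lambda_2$ is $H_1(\Sigma)$ with its form doubled. So the dual lattice is $\bL^*=\bL_1\oplus\frac12\Lambda_2$, and $2\bL^*=(1-\tau)\bar H$.

\begin{proposition}\label{pure}
Let $f$ be a symplectic automorphism of $\bar H$ which fixes $\rho^*H_1(\Sigma)$ pointwise and is trivial on $\bL/2\bL^*$. Then $f$ is induced by a lift of a pure braid.
\end{proposition}

\begin{proof}
We may forget the even zeros. The map $f$ is determined by its restriction to $\bL$. Put $\nu=f-1$. Since $\rho_*f=\rho_*$ and $\bL^*$ is the orthogonal projection of $\bar H$, we have $\nu\bL^*\subset\bL$. By hypothesis $\nu\bL\subset2\bL^*$.

If $r=2$, then $\bL=\Lambda_2$ and $f$ lies in the level 2 subgroup of $Sp(2g,\Z)$. That group is generated by the squares of transvections \cite{Jo2}, which are the maps (T2).

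Let $r\geq4$. The map $\bL/2\bL^*\to2\bL^*/2\bL$ induced by $\nu$ is additive in $f$. For $T_{c_i\pm v^-}T_{c_i}^{-1}$, which comes from a pure braid, it is $x\mapsto\la x,c_i\ra v^-$. These maps span all linear maps, so we may assume $\nu\bL\subset2\bL$, and hence by duality $\nu\bL^*\subset2\bL^*$. Now $\la\nu x,y\ra$ mod 2 is a bilinear form on $\bL^*/\bL$, again additive in $f$. It is symmetric because
\[\la\nu x,y\ra+\la x,\nu y\ra=-\la\nu x,\nu y\ra\in2\Z.\]
The maps (T2) give the tensor squares of all linear forms, and these span the symmetric forms over $\Z_2$. So we may assume $\nu\bL^*\subset2\bL$.

We now use Janssen's theorem \cite[\S2]{Ja}, as was done for smooth fibres in \cite{Ba}. It says that if a set of vectors spans $\bL$, forms one orbit under the group generated by its transvections, and contains two vectors with product 1, then that group contains every isometry which is trivial on $\bL^*/2\bL$. The classes $c_i$ and $c_1\pm v^-$ span $\bL$, and they are linked by products $\pm1$, so they lie in one such orbit. Thus $f$ is a product of maps (T1).

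The permutation of the resulting braid acts trivially on the even sets of odd zeros modulo complements. If $r\geq6$ it is the identity. If $r=4$ it lies in the Klein four-group. In that case $c_1=\pm c_3$ in $\bar H$, and we remove it using $T_{c_1}T_{c_3}^{-1}=1$ or a conjugate.
\end{proof}

\begin{proposition}\label{image}
Every automorphism $f$ of $H$ satisfying (i)--(iii) is induced by a lift of a braid in $B_k^0$.
\end{proposition}

\begin{proof}
We first find a braid in $B_k$, using only (i) and (ii). After composing with a braid in $\mathbb D$, we may assume $\pi=1$. By Proposition \ref{pure} we may then assume that $f$ is trivial on $\bar H$, and by (T3) that it fixes each $e_j$. So
\[f(x)=x+\sum\la x,v_j\ra e_j,\qquad v_j\in\bar H.\]
Condition (i) gives $v_j\in\bL$. The $e_j$ are independent in $W$, so triviality on $W$ gives $v_j\in2\bL^*=(1-\tau)\bar H$. Hence $f$ is a product of maps (T3).

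The original $f$ thus comes from some $\beta\in B_k$. By (iii) and Proposition \ref{lift}, and since $d$ is odd, $\AJ(\beta)\in4dH_1(\Sigma)$. It remains to realise every class in $4dH_1(\Sigma)$ by a braid with a lift acting trivially on $H$. For $k_j$ even, (T3) with $u=\rho^*v$ realises $2k_jv$. For $k_i$ odd, let $\gamma$ be the braid (T2). Let $\iota$ be a homeomorphism supported in a one-holed torus outside $\mathbb D$ containing $b$, acting by $-1$ on its homology. Since $T_{v^-}=T_{-v^-}$, the braid $\gamma\iota\gamma^{-1}\iota^{-1}$ has a lift acting trivially, and it realises $4k_iv$. The numbers $2k_j$ and $4k_i$ have gcd $4d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{braid}, the group $G$ consists of the maps induced by lifts of $B_k^0$. By Propositions \ref{lift} and \ref{image}, these are the automorphisms satisfying (i)--(iii). The action on $\Lambda$ is faithful because $\Lambda+\rho^*H_1(\Sigma)$ has finite index in $H$.

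By \eqref{split} we have $P[2]=\Lambda_2/2\Lambda_2\oplus W$. The first summand is $(1-\tau)H/2\Lambda$, which $(1-\tau)x\mapsto\rho_*x$ identifies with $H_1(\Sigma,\Z_2)$, so $G$ fixes it. With (ii), this shows that every element of $G$ has the form \eqref{matrix}.

Conversely, braids in $\mathbb D$ give $A=0$ and any $\pi$. The maps $T_{c_i\pm v^-}T_{c_i}^{-1}$ give $\pi=1$ and $A=\la\,\cdot\,,c_i\ra v^-$, and these span the maps vanishing on the $e_j$. After composing with a map (T2), which is trivial on $P[2]$, their braids have $\AJ\in4H_1(\Sigma)$. They then satisfy (i)--(iii), and so lie in $G$.
\end{proof}

\section{The orbits of the monodromy group}\label{s:orb}

A choice of $K^{1/2}$ identifies the Higgs bundles in $h^{-1}(q)$ whose Higgs field vanishes nowhere with $\Prym(S,\Sigma)$ \cite{BNR}. They are stable, as $S$ is integral. The involution $(E,\Phi)\mapsto(E,-\Phi)$ acts on this group by $\tau^*=-1$. So, just as in \cite{Sc}, the $SL(2,\mathbb R)$-Higgs bundles among them are the points of $P[2]$; see \cite{Ho} for the real points of the whole fibre. They form a finite covering of $\A_k$, whose components over the component of $q$ correspond to the orbits of $G$.

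\begin{proof}[Proof of Corollary \ref{cor}]
The matrix \eqref{matrix} sends $(s,w)$ to $(s+Aw,\pi w)$. The group $\Sk$ has $t_k$ orbits on $W$. Of these, $\prod_{m\ \mathrm{even}}(n_m+1)$ lie in the span of the $e_j$. There $Aw=0$, and each gives $2^{2g}$ orbits of $G$. For any other $w$ the vector $Aw$ is arbitrary, and we get a single orbit.
\end{proof}

For simple zeros $t_k=g$, and we recover the count $2^{2g}+g-1$ of \cite{Sc}.

\section{The range of the theorem}\label{s:range}

Let $\Sigma$ be general. If $r>0$ and $n\le g$, then by \eqref{dim} the stratum $\A_k$ is empty or a finite union of punctured lines, and the monodromy is generated by $\tau$. If $r=0$, then $\tilde S$ is an unramified cover of $\Sigma$, so it is locally constant along $\A_k$. In both cases the abelian part of the fibre does not vary. For $g\geq4$, Theorem \ref{main}(a) therefore covers all the strata on which it does.

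\begin{proposition}
For every $g\geq3$, the conclusion of Theorem \ref{main} fails for a stratum with $n=2g$ on every hyperelliptic curve of genus $g$.
\end{proposition}

\begin{proof}
Write the curve as $y^2=f(x)$ with $\deg f=2g+2$. Consider $q=Q(x)\,dx^2/y^2$, where $Q$ is prime to $f$ and has one root of multiplicity $g-1$ and $g-1$ simple roots. These differentials form an irreducible family of dimension $g+1$ in $\A_k$, for $k=(g-1,g-1,1,\dots,1)$ and $n=2g$. As $n>2g-2$, the map $\varphi$ has no critical points on $F^\circ$, so $\A_k$ is smooth of dimension $n-g+1=g+1$. The family is therefore dense in a component of $\A_k$, on which every differential is invariant under the hyperelliptic involution. The monodromy of this component preserves the pairing of the $2g-2\geq4$ simple zeros. Since $\Sk$ acts faithfully on $W$, not every $\pi$ occurs.
\end{proof}

\end{document}
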